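\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Knum}{\mathrm K_{\mathrm{num}}}
\newcommand{\Ktop}{\mathrm K^0_{\mathrm{top}}}
\newcommand{\bR}{\mathbf R}
\newcommand{\RcHom}{\mathbf R\mathcal Hom}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
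\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\title[Irreducibility of Bridgeland moduli spaces]{A Short Proof of Irreducibility for Bridgeland Moduli Spaces on Gushel--Mukai Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a general Gushel--Mukai threefold. Ma proved that the Bridgeland moduli space of a primitive class of odd square in the Kuznetsov component of $X$ is irreducible. We give a short proof that uses only characteristic classes on a smooth moduli space. It needs no analysis of singularities and no degeneration to a special threefold, and it treats all odd squares at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A Gushel--Mukai (GM) threefold is a smooth complex prime Fano threefold $X$ of degree ten. It maps to $\operatorname{Gr}(2,5)$, and we write $\cU$ for the pullback of the tautological subbundle. The Kuznetsov component of $X$ is defined by the semiorthogonal decomposition
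\[
\Db(X)=\langle \Ku(X),\cO_X,\cU^\vee\rangle .
\]
Its Serre functor is $\tau[2]$ for an involution $\tau$, as for an Enriques surface \cite{KP18}.

Up to the action of $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$, there is exactly one Serre-invariant stability condition $\sigma$ on $\Ku(X)$. So each numerical class $v$ has a canonical moduli space $M_\sigma(\Ku(X),v)$ of semistable objects. Put $v^2=-\chi(v,v)$. Perry, Pertusi and Zhao \cite{PPZ23} showed that this space is nonempty, and that it is smooth and projective of dimension $v^2+1$ when $v$ is primitive and $X$ is very general. They asked for the number of its irreducible components. Ma \cite{Ma26} gave the answer when $v^2$ is odd, by way of a study of singular moduli spaces. We show that the singular spaces can be avoided altogether.

\subsection{Main results}
We give a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{Ma26}}]\label{thm:main}
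Fix a primitive class $v$ of odd square. There is a dense Zariski-open subset of the moduli stack of GM threefolds such that $M_\sigma(\Ku(X),v)$ is irreducible for every $X$ in it and every Serre-invariant $\sigma$.
\end{theorem}

We deduce it from a statement about a single threefold.

\begin{theorem}\label{thm:connected}
Let $X$ be any GM threefold, let $\sigma$ be Serre-invariant, and let $v$ be primitive of odd square. If $M_\sigma(\Ku(X),v)$ is smooth and projective of pure dimension $v^2+1$, then it is connected.
\end{theorem}

\subsection{Strategy of the proof}
Let $M$ be the moduli space in Theorem~\ref{thm:connected}, and let $Y$ be a connected component. The involution $\tau$ acts on $M$. We prove that $M=Y\cup\tau Y$ and that $\tau Y=Y$.

For the first equality, fix $F\in M$ and consider the complex on $Y$ with fibres $\RHom(F,E)$. Its cohomology jumps only at $E=F$ and at $E=\tau F$. Since $\dim Y$ is even, the two jumps contribute to the top Chern number with the same sign. This number therefore detects whether $F$ lies in $Y\cup\tau Y$. But it does not depend on $F$.

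For the second equality, suppose that $\tau Y\ne Y$. Then $\Ext^2$ vanishes on $Y\times Y$, so a multiple of the diagonal is a Chern class of the relative Ext complex. The diagonal is symmetric in the two factors, whereas the contribution of $H^3(X)$ to the Ext complex has the opposite symmetry. This forces all the cohomology of $Y$ to be of type $(p,p)$. Serre duality then shows that $\omega_Y$ is trivial, which is a contradiction.

\subsection{Related work}
The proof in \cite{Ma26} starts from the normality of $M_\sigma(\Ku(X),mv)$ for all $X$ when $v^2\ge5$. This rests on formality, quiver local models, and a rank estimate on the Calabi--Yau cover. Ma then finds a special threefold whose moduli space is singular, proves connectedness there by blowing up a singular point, and deforms. For square one he refers to the explicit descriptions in \cite{JLLZ}. We use none of these steps. The normality theorem is of independent interest and is not reproved here.

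Our first step is a form of Mukai's connectedness argument \cite{Muk87}, as extended by Kaledin, Lehn and Sorger \cite{KLS06}. Nuer used that argument for isotropic classes on Enriques surfaces \cite{Nue16}, and Li, Lin, Pertusi and Zhao used it for cubic threefolds \cite{LLPZ}. The closest precedent is \cite[Section~5]{Ma26}, where it is applied at an object with $F\simeq\tau F$ and where the role of the parity of $v^2$ already appears. Folding a complex into two terms by means of Hermitian metrics is a standard device of topological K-theory \cite{Ati67}.

Our second step uses the method of Ellingsrud--Str{\o}mme \cite{ES93} and Beauville \cite{Bea95}, which reads off the cohomology of a moduli space from a formula for its diagonal. Markman \cite{Mar07} combined this method with topological K-theory. What we add is the symmetry argument and the contradiction with the canonical bundle, which together rule out a pair of components exchanged by $\tau$.

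\subsection{Organization of the paper}
Sections~\ref{sec:ku} and~\ref{sec:stab} state the results that we quote and draw some immediate consequences. The two steps occupy Sections~\ref{sec:mukai} and~\ref{sec:invariant}. Section~\ref{sec:general} deduces the two theorems.

\subsection*{Notation and conventions}
Cohomology has rational coefficients unless others are shown. On even cohomology, $\gamma\mapsto\gamma^\vee$ is the ring automorphism acting by $(-1)^k$ on $H^{2k}$, so that $\ch(E^\vee)=\ch(E)^\vee$. For a perfect complex $\cK$, we write $c_i(-\cK)$ for the Chern classes of $-[\cK]$. Every projection $T\times X\to T$ is called $\pi$, and pullbacks from $X$ are omitted from the notation. We use the standard fact that a perfect complex on a projective variety whose derived fibres have cohomology only in degrees $0,\dots,n$ is represented by vector bundles placed in those degrees.

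\section{Kuznetsov components}\label{sec:ku}

Let $X$ be a GM threefold and put $\cC=\Ku(X)$. We need three facts.
\begin{enumerate}
\item[(a)] The Serre functor of $\cC$ is $\tau[2]$, where $\tau$ generates a $\ZZ/2$-action \cite[Propositions~2.6 and~2.7]{KP18}.
\item[(b)] The lattice $\Knum(\cC)$ has a basis $\kappa_1,\kappa_2$ with $\chi(\kappa_i,\kappa_j)=-\delta_{ij}$ \cite{Kuz09,KP18}.
\item[(c)] The group $H^*(X,\ZZ)$ is torsion-free, and the Betti numbers of $X$ are $1,0,1,20,1,0,1$ \cite[Propositions~3.1 and~3.4]{DK19}.
\end{enumerate}
By (a) and (b) we have $\chi(b,\tau a)=\chi(a,b)=\chi(b,a)$, so $\tau$ acts trivially on $\Knum(\cC)$. By (c) the even cohomology of $X$ is algebraic. Hence, by Riemann--Roch, the Chern character gives an identification
\begin{equation}\label{eq:lattice}
\QQ\kappa_1\oplus\QQ\kappa_2=\{x\in H^{\mathrm{ev}}(X):\chi(\cO_X,x)=\chi(\cU^\vee,x)=0\}.
\end{equation}

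Let $Y$ be a smooth projective variety, and let $\cE\in\Db(Y\times X)$ be a complex whose derived fibres $\cE_y$ all lie in $\cC$. For $F\in\Db(X)$ we define
\[
\cK_F=\bR\pi_*\RcHom(F,\cE)\in\Db(Y).
\]
Its derived fibre at $y$ is $\RHom(F,\cE_y)$. In particular $\cK_F=0$ for $F\in\langle\cO_X,\cU^\vee\rangle$.

\begin{lemma}\label{lem:K}
Let $F,G\in\cC$.
\begin{enumerate}
\item If $F$ and $G$ have the same numerical class, then $\cK_F$ and $\cK_G$ have the same Chern classes in $H^*(Y,\ZZ)$.
\item We have $\bR\pi_*\RcHom(\cE,F)\simeq\cK_{\tau F}^\vee[-2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use two results of Atiyah and Hirzebruch \cite{AH61,AH62}, recalled in \cite[\S2.1]{AT14}. The Chern character is injective on $\Ktop(X)$ when $H^*(X,\ZZ)$ is torsion-free, and a Fourier--Mukai functor induces a compatible map on topological K-theory. By the first, $F^\vee$ and $G^\vee$ have the same class in $\Ktop(X)$. By the second, applied to the kernel $\cE$, the classes of $\cK_F$ and $\cK_G$ in $\Ktop(Y)$ agree.

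(2) Put $F'=F\otimes\omega_X^{-1}[-3]$. By Grothendieck duality for $\pi$, the left side is $\cK_{F'}^\vee$. Let $\pr$ be the left adjoint of the inclusion of $\cC$. The cone of $F'\to\pr F'$ lies in $\langle\cO_X,\cU^\vee\rangle$, so $\cK_{F'}\simeq\cK_{\pr F'}$. For $E\in\cC$ we have, functorially,
\[
\Hom(\pr F',E)=\Hom(F',E)=\Hom(E,F)^\vee=\Hom(\tau F[-2],E).
\]
Thus $\pr F'\simeq\tau F[-2]$.
\end{proof}

\section{Stability conditions and moduli spaces}\label{sec:stab}

Serre-invariant stability conditions on $\cC$ exist \cite{BLMS,PR} and form one $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$-orbit \cite{JLLZ,FP}, so they all give the same moduli spaces. Let $\sigma$ be one of them. It is fixed by $\tau$, and its central charge is an isomorphism $\Knum(\cC)\otimes\mathbb R\to\CC$; see \cite[Appendix~A]{JLLZ} and \cite{PPZ23}.

Fix a primitive class $v$ and a phase for it, and set
\[
M=M_\sigma(\cC,v),\qquad d=v^2+1\ge2 .
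\]
This is a proper algebraic space \cite[Theorem~21.24]{BLMNPS}. The Jordan--H\"older factors of a semistable object of class $v$ have classes on the ray of $v$, so every such object is stable. We identify points of $M$ with stable objects. Since $\tau$ fixes $\sigma$ and $v$, it induces an involution of $M$.

\begin{theorem}[{\cite[Theorem~1.3]{PPZ23}}]\label{thm:PPZ}
The space $M$ is nonempty. If $X$ is very general, then $M$ is smooth and projective of pure dimension $d$.
\end{theorem}

\begin{lemma}\label{lem:ext}
Suppose that $M$ is smooth and projective of pure dimension $d$.
\begin{enumerate}
\item Let $F,E\in M$. Then $\chi(F,E)=1-d$, and $\Ext^i(F,E)=0$ for $i\notin\{0,1,2\}$. The space $\Hom(F,E)$ is a line if $E\simeq F$ and is zero otherwise. The space $\Ext^2(F,E)$ is a line if $E\simeq\tau F$ and is zero otherwise.
\item The involution $\tau$ has no fixed point on $M$.
\item There is a universal family on $M\times X$.
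\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $E$, $F$ and $\tau F$ are stable of the same phase and $\Ext^i(F,E)=\Ext^{2-i}(E,\tau F)^\vee$. By (1), the tangent space $\Ext^1(E,E)$ of $M$ has dimension $d+\dim\Ext^2(E,E)$. So $\Ext^2(E,E)=0$, which gives (2).

For (3) we use the usual argument. The moduli stack is a $\mathbb G_m$-gerbe over $M$, with a universal object $\widetilde\cE$ of weight one. By (b) there is $W\in\cC$ with $\chi(W,v)=1$. The line bundle $L=\det\bR\pi_*\RcHom(W,\widetilde\cE)$ has weight one, so $\widetilde\cE\otimes\pi^*L^{-1}$ descends to $M\times X$.
\end{proof}

In the next two sections we assume the hypotheses of Theorem~\ref{thm:connected}; in particular $d$ is even. We fix a connected component $Y$ of $M$, and we form the complexes $\cK_F$ with a universal family $\cE$ on $Y\times X$.

\section{Connectedness up to the involution}\label{sec:mukai}

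\begin{proposition}\label{prop:union}
We have $M=Y\cup\tau Y$.
\end{proposition}

The proof rests on the following count.

\begin{lemma}\label{lem:count}
For $F\in M$ we have
\[
\int_Y c_d(-\cK_F)=m+(-1)^dm',
\]
where $m$ and $m'$ are nonnegative integers, $m>0$ exactly when $F\in Y$, and $m'>0$ exactly when $\tau F\in Y$.
\end{lemma}

\begin{proof}
Represent $\cK_F$ by vector bundles $A\xrightarrow{\alpha}B\xrightarrow{\beta}C$ in degrees $0,1,2$, with $A\neq0$. Choose Hermitian metrics and consider the $C^\infty$ map of complex vector bundles
\[
\varphi=\alpha+\beta^*\colon V=A\oplus C\longrightarrow B,
\qquad \rk B-\rk V=d-1 .
\]
Since $\beta\alpha=0$, the images of $\alpha$ and $\beta^*$ are orthogonal. Hence the kernel of $\varphi$ at $E\in Y$ is $\Hom(F,E)\oplus\Ext^2(F,E)$. By Lemma~\ref{lem:ext}, it is a line if $E$ is one of the two distinct points $F,\tau F$, and it is zero otherwise.

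Let $\rho\colon\mathbb P(V)\to Y$ be the bundle of lines in $V$. The map $\varphi$ gives a section of $\rho^*B\otimes\cO(1)$, with one zero over each point of $Y\cap\{F,\tau F\}$ and no others. The sum of the indices of these zeros is the Euler number
\[
\int_{\mathbb P(V)}c_{\mathrm{top}}\bigl(\rho^*B\otimes\cO(1)\bigr)
=\int_Y\frac{c(B)}{c(V)}=\int_Yc_d(-\cK_F).
\]
Suppose that, in smooth frames near one of these points, $\varphi$ has matrix $\left(\begin{smallmatrix}I&0\\0&f\end{smallmatrix}\right)$, where $f$ is a column of $d$ functions. Then the section reads $(t,y)\mapsto(t,f(y))$, so the index is the local degree of $f$.

Near $F$ the map $\beta$ is surjective. So $\varphi$ is the direct sum of an isomorphism $C\to(\ker\beta)^\perp$ and the holomorphic map $A\to\ker\beta$. Row and column operations on the latter give the form above with $f$ holomorphic. An isolated zero of a holomorphic map has positive local degree, and we take this degree as $m$.

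Near $\tau F$ the map $\alpha$ is injective on fibres. So $\varphi$ is the direct sum of the isomorphism $A\to\alpha(A)$ and the adjoint of the holomorphic map $B/\alpha(A)\to C$, where $B/\alpha(A)$ is identified with $\alpha(A)^\perp$. Put this holomorphic map in block form using holomorphic frames. In the frames dual to these under the metrics, its adjoint has the conjugate transposed matrix. Thus we may take $f=\bar g$ with $g$ holomorphic, of local degree $m'>0$. Complex conjugation on $\CC^d$ has degree $(-1)^d$, so the index is $(-1)^dm'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:union}]
Since $d$ is even, the integral in Lemma~\ref{lem:count} is positive for $F\in Y\cup\tau Y$ and zero for all other $F\in M$. By Lemma~\ref{lem:K}(1), it is the same for all $F\in M$.
\end{proof}

\section{Invariance of the connected components}\label{sec:invariant}

\begin{proposition}\label{prop:invariant}
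We have $\tau Y=Y$.
\end{proposition}

We prepare two lemmas, one on the diagonal of $Y$ and one on its canonical bundle. Let $\cE'$ and $\cE''$ be the pullbacks of $\cE$ to $Y\times Y\times X$ along the first and second copies of $Y$, and put
\[
\cK=\bR\pi_*\RcHom(\cE',\cE'')\in\Db(Y\times Y).
\]

\begin{lemma}\label{lem:diagonal}
If $\tau Y\ne Y$, then $H^{p,q}(Y)=0$ for all $p\ne q$.
\end{lemma}

\begin{proof}
The components $Y$ and $\tau Y$ are disjoint, so $\Ext^2(F,E)=0$ for all $F,E\in Y$. Thus $\cK$ is represented by vector bundles $A\to B$ in degrees $0,1$, with $\rk B-\rk A=d-1$. This map fails to be injective on fibres exactly along the diagonal $\Delta$, which has the expected codimension $d$. The Porteous formula \cite[Theorem~14.4]{Ful98} gives
\begin{equation}\label{eq:porteous}
c_d(-\cK)=n[\Delta]\qquad\text{for some integer }n>0 .
\end{equation}

Next we compute $\ch(\cK)$. We have $\cK_{\cO_X}=\cK_{\cU^\vee}=0$. By Grothendieck--Riemann--Roch, \eqref{eq:lattice} and (c), the K\"unneth decomposition of $\ch(\cE)$ therefore has the form
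\[
\ch(\cE)=a_1\boxtimes\kappa_1+a_2\boxtimes\kappa_2+e,
\qquad a_i\in H^{\mathrm{ev}}(Y),\quad e\in H^{\mathrm{odd}}(Y)\otimes H^3(X).
\]
If $F_i\in\cC$ has class $\kappa_i$, then $a_i=-\ch(\cK_{F_i})$ by (b), so the $a_i$ are algebraic classes. Let $e'$ and $e''$ be the two pullbacks of $e$. Terms of odd degree on $X$ integrate to zero, so Grothendieck--Riemann--Roch and (b) give
\[
\ch(\cK)=\eta+\xi,\qquad
\eta=-\sum_{i=1}^2a_i^\vee\boxtimes a_i,\qquad
\xi=\pi_*\bigl((e')^\vee e''\bigr).
\]
Here $\eta\in H^{\mathrm{ev}}(Y)\otimes H^{\mathrm{ev}}(Y)$ and $\xi\in H^{\mathrm{odd}}(Y)\otimes H^{\mathrm{odd}}(Y)$.

Let $s$ exchange the two factors of $Y\times Y$. Clearly $s^*\eta=\eta^\vee$. The classes $e'$ and $e''$ have even total degree, and $\pi_*$ lowers degree by $2\cdot3$, so
\[
s^*\xi=\pi_*\bigl(e'(e'')^\vee\bigr)
=\pi_*\Bigl(\bigl((e')^\vee e''\bigr)^\vee\Bigr)=-\xi^\vee .
\]
Let $\varepsilon$ be the ring automorphism of $H^*(Y\times Y)$ that acts by $(-1)^i$ on $H^i(Y)\otimes H^j(Y)$. We have shown that the graded ring automorphism $\varepsilon s^*$ sends $\ch(\cK)$ to $\ch(\cK^\vee)$. Chern classes are universal polynomials in the components of the Chern character, and $d$ is even. Hence
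\[
\varepsilon s^*c_d(-\cK)=c_d(-\cK^\vee)=c_d(-\cK).
\]
Since $s^*[\Delta]=[\Delta]$, equation \eqref{eq:porteous} now gives $\varepsilon[\Delta]=[\Delta]$. The K\"unneth component of $[\Delta]$ in $H^i(Y)\otimes H^{2d-i}(Y)$ is nonzero whenever $H^i(Y)\ne0$. Therefore $H^{\mathrm{odd}}(Y)=0$.

In particular $\xi=0$ and $\ch(\cK)=\eta$. By \eqref{eq:porteous} again, $[\Delta]$ is a sum of exterior products of algebraic classes. As a correspondence it acts as the identity, so $H^*(Y)$ is spanned by algebraic classes.
\end{proof}

\begin{lemma}\label{lem:canonical}
If $H^1(Y,\cO_Y)=0$, then $\omega_Y\simeq\cO_Y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ext} and the Kodaira--Spencer isomorphism, the derived restriction of $\cK$ to $\Delta$ has two cohomology sheaves, $\cO_Y$ in degree $0$ and $T_Y$ in degree $1$. So $(\det\cK)|_\Delta\simeq\omega_Y$.

Since $H^1(Y,\cO_Y)=0$, we can write $\det\cK\simeq L_1\boxtimes L_2$ for line bundles $L_1,L_2$ on $Y$. Fix $F\in Y$. Restricting to $\{F\}\times Y$ gives $L_2\simeq\det\cK_F$. Restricting to $Y\times\{F\}$ gives $L_1\simeq(\det\cK_{\tau F})^{-1}$, by Lemma~\ref{lem:K}(2). The objects $F$ and $\tau F$ have the same numerical class, so Lemma~\ref{lem:K}(1) yields
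\[
c_1(\omega_Y)=c_1(\cK_F)-c_1(\cK_{\tau F})=0\quad\text{in }H^2(Y,\ZZ).
\]
Finally, $c_1\colon\operatorname{Pic}(Y)\to H^2(Y,\ZZ)$ is injective because $H^1(Y,\cO_Y)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariant}]
Suppose that $\tau Y\ne Y$. By Lemma~\ref{lem:diagonal}, both $H^1(Y,\cO_Y)$ and $H^0(Y,\omega_Y)$ vanish. This contradicts Lemma~\ref{lem:canonical}.
\end{proof}

\begin{remark}
The analogue of Proposition~\ref{prop:invariant} fails for sheaves of odd rank on an Enriques surface $S$, since tensoring by $\omega_S$ changes the determinant. There $F$ and $F\otimes\omega_S$ differ by a nonzero torsion class in $\Ktop(S)$. On a GM threefold, fact (c) excludes such classes.
\end{remark}

\section{Irreducibility for a general Gushel--Mukai threefold}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Propositions~\ref{prop:union} and~\ref{prop:invariant} give $M=Y\cup\tau Y=Y$.
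\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:PPZ} and~\ref{thm:connected}, the moduli space is nonempty, smooth and connected for very general $X$. It remains to spread this out to a Zariski-open set.

The moduli stack of GM threefolds is a smooth irreducible Deligne--Mumford stack \cite[Proposition~A.2]{KP18}. By \cite[Corollary~26.2 and Theorem~21.24]{BLMNPS}, there are a smooth irreducible variety $T$, \'etale over this stack, and a proper morphism of algebraic spaces $f\colon\mathcal M\to T$ whose fibre over each closed point $t$ is $M_{\sigma_t}(\Ku(X_t),v)$. Here $\sigma_t$ is a stability condition constructed in \cite{BLMS}, and it is Serre-invariant by \cite{PR}.

Shrink $T$ so that $f$ is flat. The locus where $f$ is not smooth has closed image in $T$, and this image misses the very general points. After removing it, $f$ is smooth and proper. By Ehresmann's theorem all its fibres are diffeomorphic. They are therefore all nonempty, smooth and connected, hence irreducible. The image of $T$ in the moduli stack is the required dense open subset.
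\end{proof}

\begin{remark}
When $v^2$ is even, Lemma~\ref{lem:count} still holds, but its two terms have opposite signs and can cancel. Like the proof in \cite{Ma26}, ours does not settle that case.
\end{remark}

\end{document}
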